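\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\CM}{\texttt{CM}}
\newcommand{\me}{\mathrm{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Structural negative correlations in uniform random graphs with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard null model for a network is a simple graph drawn uniformly among all those with the same degrees. It has long been believed that the ban on self-loops and multiple edges makes this model disassortative. We prove this for every degree sequence, of every size. The expected covariance of any two increasing functions of the degrees at the ends of an edge is at most its value in the configuration model. In particular, Pearson's coefficient has mean at most $-1/(M-1)$, where $M$ is the total degree. The number of edges among the vertices of highest degree is dominated by its configuration model counterpart in the increasing convex order, and Pearson's and Spearman's coefficients obey upper tail bounds that depend only on $M$. We then determine exactly when structural correlations vanish in the large graph limit: this happens if and only if the size-biased degree, divided by $\sqrt M$, is asymptotically deterministic. The results rest on a four-vertex identity, obtained by resampling two pairs of neighborhoods at once.
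\end{abstract}

\section{Introduction and results}

\subsection{Motivation}

A measurement on a network is usually interpreted by comparing it with a randomly rewired version of that network, that is, with a uniform simple graph with the same degrees. Degree-degree correlations \cite{Newman} and rich-club counts \cite{Colizza} are among the statistics most often treated in this way. The rewired graph is itself correlated, however. Maslov, Sneppen and Zaliznyak \cite{Maslov} and Park and Newman \cite{Park} found, by simulation and by approximate calculation, that its hubs avoid each other. They attributed this to the ban on multiple edges. The effect is known as \emph{structural} negative correlation. It is expected to set in when degrees reach the \emph{structural cut-off}, the square root of the total degree \cite{Boguna}.

Van der Hofstad, van der Hoorn, Litvak and Stegehuis \cite{HHLS} gave a rigorous confirmation for i.i.d.\ degrees with finite mean and infinite variance. They proved that Pearson's coefficient, suitably rescaled, has a negative limit in the erased configuration model and in rank-1 inhomogeneous random graphs. Related results for heavy tails appear in \cite{HL,Stegehuis}. These theorems are asymptotic, they concern particular families of degrees, and they do not identify a mechanism that works for the rewired graph in general.

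The uniform graph itself has been studied by approximating it with graphs that have independent edges. Gao and Ohapkin \cite{GO} found its edge probabilities up to a factor $1+o(1)$ when the $d_{\max}$ largest degrees carry a negligible part of the total degree. Comparisons with the maximum-entropy $\beta$-model were made for dense graphs in \cite{BH,CDS}, and recently at other densities in \cite{Mehrdad}. Sandwich couplings are available for regular graphs \cite{BIM}. Such approximations can reveal the sign of a correlation only when it exceeds their error, and only for the degree sequences that they cover. We know of no earlier result that determines the sign for a general degree sequence.

In this paper we show that structural negative correlation is an exact property of the uniform graph, which needs no assumption on the degrees and no passage to the limit. We also control upper tails, as needed for significance tests, and we turn the structural cut-off into a necessary and sufficient condition.

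\subsection{Outline of the paper}

The rest of this section defines the models and statistics and states the results. Section~\ref{sec:overview} describes the method and states the four-vertex identity, which is proved in Section~\ref{sec:trades}. Section~\ref{sec:pearson} deals with correlation coefficients, Section~\ref{sec:rich} with rich clubs, and Section~\ref{sec:cutoff} with the structural cut-off. Two concentration estimates used in Section~\ref{sec:cutoff} are proved in the appendix.

\subsection{Uniform random graphs and the configuration model}

Let $\mathbf d=(d_1,\dots,d_n)$ be the degree sequence of at least one simple graph on $[n]=\{1,\dots,n\}$. We label the vertices so that
\[
 d_1\ge d_2\ge\dots\ge d_n\ge1,\qquad\text{and put}\quad M=\sum_{i}d_i .
\]
Throughout, $G$ is uniform among the simple graphs with degrees $\mathbf d$, and $X_{ij}$ is the indicator that $ij$ is an edge of $G$. Thus $X_{ii}=0$.

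The configuration model $\CM$ is the multigraph obtained by giving vertex $i$ exactly $d_i$ half-edges and pairing all half-edges uniformly. The definitions below apply to it as well, with multiplicities in place of $X_{ij}$ and with loops counted twice in $X_{ii}$. The graph $G$ has the law of $\CM$ conditioned on being simple. For heavy-tailed or dense degrees this event has vanishing probability.

\subsection{Central quantities}

Let $I$ be a random vertex with $\pr(I=i)=d_i/M$, and let $D=d_I$ be the size-biased degree. For $f,g\in\mathbb R^n$, the covariance of $f$ and $g$ across a uniformly chosen directed edge of $G$ is
\[
 \cov_G(f,g)=\frac1M\sum_{i,j}X_{ij}f_ig_j-\E[f_I]\,\E[g_I].
\]
We call $f$ \emph{monotone} if $f_1\ge\dots\ge f_n$. Every non-decreasing function of the degree is monotone. The coefficients of Pearson, Spearman and Kendall are
\begin{gather*}
 r(G)=\frac{\cov_G(\mathbf d,\mathbf d)}{\operatorname{Var}(D)},\qquad
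 \rho(G)=12\cov_G(\varphi,\varphi),\\
 \tau(G)=\frac1{M^2}\sum_{a,b,j,k}X_{aj}X_{bk}\operatorname{sgn}(d_a-d_b)\operatorname{sgn}(d_j-d_k),
\end{gather*}
where $\varphi_i=\pr(D<d_i)+\frac12\pr(D=d_i)$ is the mid-rank. Whenever $r(G)$ appears, we assume that the degrees are not all equal.

A \emph{top set} is a set of the form $\{1,\dots,m\}$. Examples are the sets $A_k=\{i:d_i>k\}$. The \emph{rich-club count} $N_G(A)$ of a top set $A$ is the number of edges with both ends in $A$.

\subsection{Notation}

For vertex sets $A,B$ we write $d(A)=\sum_{i\in A}d_i$ and $e(A,B)=\sum_{i\in A,j\in B}X_{ij}$. We write $\deg_B(v)=e(\{v\},B)$ and $\alpha_k=\pr(D>k)=d(A_k)/M$. The positive and negative parts of $x$ are $x_+$ and $x_-$. The letter $C$ denotes absolute constants unless stated otherwise. An event holds with high probability (w.h.p.) if its probability tends to one.

\subsection{Results}

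The first three theorems hold for every degree sequence.

\begin{theorem}[Structural negative correlations]\label{thm:mean}
For all monotone $f$ and $g$,
\[
 \E[\cov_G(f,g)]\le\E[\cov_{\CM}(f,g)]=-\frac{\operatorname{Cov}(f_I,g_I)}{M-1}\le0 .
\]
In particular, $\E[\rho(G)]\le0$ and
\[
 \E[r(G)]\le-\frac1{M-1}.
\]
Moreover, $\E[\tau(G)]\le0$.
\end{theorem}

The bound on $r(G)$ is attained, for instance by $\mathbf d=(2,2,2,1,1)$. Taking $f$ and $g$ to be indicators shows that any two top sets satisfy
\begin{equation}\label{eq:quadrant}
 \E[e(A,B)]\le d(A)d(B)/M .
\end{equation}
For rich clubs, the comparison with the configuration model goes well beyond the mean.

\begin{theorem}[Rich clubs]\label{thm:rich}
For every top set $A$ and every non-decreasing convex function $\phi$,
\[
 \E[\phi(N_G(A))]\le\E[\phi(N_{\CM}(A))].
\]
In particular, with $m=d(A)(d(A)-1)/(2(M-1))$, we have
$\pr(N_G(A)\ge x)\le\me^{-m}(\me m/x)^x$ for all $x>m$.
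\end{theorem}

\begin{theorem}[Upper tails of correlation coefficients]\label{thm:tail}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item If $f,g$ are monotone with values in $[0,1]$, then $\pr(\cov_G(f,g)\ge x)\le\me^{-2Mx^2/3}$ for all $x\ge0$. In particular, $\pr(\rho(G)\ge x)\le\me^{-Mx^2/216}$.
\item Pearson's coefficient satisfies
\[
 \E[r(G)_+]\le\frac{4+2\log M}{\sqrt M}.
\]
\end{enumerate}
\end{theorem}

\paragraph*{Conditioning on simplicity costs nothing.}
The usual way to transfer a bound from $\CM$ to $G$ is to divide by the probability that $\CM$ is simple. By Theorem~\ref{thm:rich}, Chernoff bounds for the upper tail of a rich-club count transfer with no loss at all, however small that probability is.

\paragraph*{Testing for assortativity.}
Theorems~\ref{thm:rich} and~\ref{thm:tail} give conservative $p$-values for the rewired null model that need no simulation. They also show that no degree sequence can by itself explain an assortativity coefficient much larger than $M^{-1/2}\log M$. Up to the logarithm, this is the size of the sampling noise of $M$ independent pairs. Negative coefficients behave differently: a star has $r=-1$.

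\bigskip
We next decide when the negative correlations survive in the limit.

\begin{theorem}[The structural cut-off]\label{thm:cutoff}
Consider degree sequences $\mathbf d_n$ with $M_n\to\infty$, and let $G_n$ and $D_n$ be the corresponding uniform graphs and size-biased degrees. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item There are numbers $x_n$ such that $D_n/\sqrt{M_n}-x_n\to0$ in probability.
\item The degrees at the two ends of an edge are asymptotically independent, in the sense that $\max_{k,l}\E|\cov_{G_n}(\one_{A_k},\one_{A_l})|\to0$.
\item $\rho(G_n)\to0$ in probability.
\end{enumerate}
If they fail, then there is $c>0$ such that $\rho(G_n)\le-c$ w.h.p.\ along a subsequence.
\end{theorem}

\paragraph*{Typical degrees versus the maximal degree.}
Along subsequences, (a) can hold in only two ways. Either almost all half-edges belong to vertices of degree $o(\sqrt M)$, or almost all belong to vertices of nearly the same degree, of order $\sqrt M$. When $D_n/d_1$ has a non-degenerate limit law, (a) reduces to the familiar rule $d_1=o(\sqrt M)$ of \cite{Boguna}. In general the maximal degree is not the right parameter. For example, i.i.d.\ degrees with finite mean always satisfy (a).

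\bigskip
As an illustration, \eqref{eq:quadrant} carries the limit theorem of \cite{HHLS} over to the uniform graph. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$, and put $\mathcal S_{\gamma/p}=\sum_i\Gamma_i^{-p/\gamma}$.

\begin{corollary}[Pearson in uniform scale-free graphs]\label{cor:sf}
Let the degrees be i.i.d.\ copies of a positive integer-valued variable $\mathcal D$ with mean $\mu$, one of them being increased by $1$ if their sum is odd. Suppose that $\pr(\mathcal D>t)$ is regularly varying with index $-\gamma$, where $1<\gamma<2$, and let $n\pr(\mathcal D>a_n)\to1$. Then w.h.p.\ the degrees are graphical, and
\[
 \frac{\mu n}{a_n}\,r(G_n)\stackrel{d}{\longrightarrow}-\frac{\mathcal S_{\gamma/2}^2}{\mathcal S_{\gamma/3}} .
\]
\end{corollary}

\paragraph*{What is not proved.}
We do not know whether Theorem~\ref{thm:rich} holds with $r$ in place of the rich-club count, or whether the logarithm in Theorem~\ref{thm:tail}(ii) can be removed. Our results do not address the clustering coefficient.

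\section{Overview of the proofs}\label{sec:overview}

\subsection{Concordant and discordant pairs of edges}

For vertices $a,b,j,k$, put
\[
 Q(a,b;j,k)=X_{aj}X_{bk}-X_{ak}X_{bj}.
\]
Expanding $\sum_{a,b,j,k}X_{aj}X_{bk}(f_a-f_b)(g_j-g_k)$ gives
\begin{equation}\label{eq:pairs}
 M^2\cov_G(f,g)=\sum_{a<b}\sum_{j<k}(f_a-f_b)(g_j-g_k)\,Q(a,b;j,k).
\end{equation}
When $a<b$ and $j<k$, the edges $aj,bk$ join high to high and low to low, and we call them concordant. The edges $ak,bj$ are discordant.

A \emph{switch} replaces two vertex-disjoint edges $pq,st$ by two non-edges $pt,sq$. It preserves all degrees. In the configuration model, every concordant pair can be switched to a discordant one. In a simple graph the switch is blocked when one of the new pairs is already an edge. The classical switching method \cite{McKay} treats blocked switches as an error term, which restricts the degrees that it can handle. We compute their effect exactly.

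\subsection{The four-vertex identity}

Let $u_{ab}$ be the number of vertices outside $\{a,b\}$ that are adjacent to exactly one of $a$ and $b$. Then
\begin{equation}\label{eq:u}
 |d_a-d_b|\le u_{ab}\le d_a+d_b .
\end{equation}
Let $\mathcal P(a,b;j,k)$ be the event that exactly three of the pairs $aj,ak,bj,bk$ are edges. For a function $\Psi\ge0$ on the graphs with degrees $\mathbf d$, let $\Psi^*(G)$ be the maximum of $\Psi$ over $G$ and all graphs one switch away from $G$.

\begin{proposition}\label{prop:four}
Let $a,b,j,k$ be distinct vertices.
\begin{enumerate}[\upshape(i)]
\item We have
\[
 \E[Q(a,b;j,k)]=-(d_a-d_b)(d_j-d_k)\,\E\Big[\frac{\one_{\mathcal P(a,b;j,k)}}{u_{ab}\,u_{jk}}\Big].
\]
\item If $a<b$ and $j<k$, then for every $\Psi\ge0$,
\[
 \E[X_{aj}X_{bk}\Psi]\le\E[X_{ak}X_{bj}\Psi^*].
\]
\end{enumerate}
\end{proposition}

The proof uses \emph{trades}: given the rest of the graph, the vertices adjacent to exactly one of $a,b$ are divided between $a$ and $b$ uniformly. This is the basis of the Curveball sampler \cite{Verhelst,Strona,Carstens}. The new point is that on $\mathcal P(a,b;j,k)$ the trades at $\{a,b\}$ and at $\{j,k\}$ can be made \emph{independently}. Each is biased towards its vertex of higher degree, and $Q$ is minus the product of their signs.

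\subsection{From the identity to the theorems}

Summing (ii) over quadruples, with $\Psi=1$, gives Theorem~\ref{thm:mean}. Quadruples with a repeated vertex need a separate pairing. When $\Psi$ is an increasing function of the statistic, (ii) is a one-sided form of the Stein identity for the configuration model. This leads to Theorems~\ref{thm:rich} and~\ref{thm:tail}. The passage from such inequalities to tail bounds and stochastic orders follows ideas of Chatterjee \cite{Chatterjee} and of Daly, Lef\`evre and Utev \cite{Daly}.

Part (i) expresses the correlation as a weighted count of paths of length three. Theorem~\ref{thm:cutoff} follows by estimating this count from above and from below.

\section{Trades}\label{sec:trades}

\subsection{Proof of Proposition~\ref{prop:four}}

\begin{lemma}\label{lem:subset}
Let $S$ be a uniform $s$-element subset of a set of $u\ge1$ elements, where $s\ge u/2$, and let $*$ be one of the elements. Then $R=\pr(*\notin S)/\pr(*\in S)\le1$. If $R>0$, the conditional laws of $S$ given $*\in S$ and given $*\notin S$ have a coupling $(S_+,S_-)$ in which $S_-$ arises from $S_+$ by replacing $*$ with another element.
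\end{lemma}

\begin{proof}
We have $R=(u-s)/s$. Replace $*$ by a uniform element outside $S_+$. By symmetry, the result is uniform among the $s$-subsets that avoid $*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
The products $X_{aj}X_{bk}$ and $X_{ak}X_{bj}$ both vanish unless one of three cases occurs.

\emph{All four pairs are edges.} Here $Q=0$, and $\Psi\le\Psi^*$.

\emph{The edges among the four pairs are exactly $aj,bk$, or exactly $ak,bj$.} A switch is a bijection $G\mapsto G'$ from the first set of graphs to the second. So their contributions to (i) cancel, and $\Psi(G)\le\Psi^*(G')$ gives what is needed for (ii).

\emph{Exactly three pairs are edges.} Let $U$ be the set of vertices outside $\{a,b,j,k\}$ adjacent to exactly one of $a,b$. Define $U'$ in the same way for $j,k$. The three sets of pairs
\[
 \{a,b\}\times\{j,k\},\qquad\{a,b\}\times U,\qquad\{j,k\}\times U'
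\]
are disjoint. Call two graphs in $\mathcal P(a,b;j,k)$ equivalent if they have the same $U$ and $U'$ and agree outside these three sets. We condition on an equivalence class. On this class $u_{ab}=|U|+1$ and $u_{jk}=|U'|+1$.

Let $*$ be a new symbol. Let $S\subseteq U\cup\{*\}$ consist of the neighbors of $a$ in $U$, together with $*$ if the missing pair contains $b$. Let $S'\subseteq U'\cup\{*\}$ consist of the neighbors of $j$ in $U'$, together with $*$ if the missing pair contains $k$.

The pair $(S,S')$ determines the graph. Conversely, every pair of subsets gives a simple graph in which $\deg a+\deg b$, $\deg j+\deg k$ and all other degrees are correct. In that graph,
\[
 \deg a-\deg b=2|S|-u_{ab},\qquad\deg j-\deg k=2|S'|-u_{jk}.
\]
Hence the class consists of all pairs with $|S|=(u_{ab}+d_a-d_b)/2$ and $|S'|=(u_{jk}+d_j-d_k)/2$. In particular, $S$ and $S'$ are independent uniform subsets of these sizes.

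Let $\epsilon=+1$ if $*\in S$ and $\epsilon=-1$ otherwise, and define $\epsilon'$ likewise from $S'$. The four possibilities are
\[
\begin{array}{c|cccc}
 (\epsilon,\epsilon')&(+,+)&(+,-)&(-,+)&(-,-)\\ \hline
 \text{missing pair}&bk&bj&ak&aj\\
 Q&-1&+1&+1&-1
\end{array}
\]
Thus $Q=-\epsilon\epsilon'$. The signs are independent, with means $(d_a-d_b)/u_{ab}$ and $(d_j-d_k)/u_{jk}$. This proves (i).

For (ii), apply Lemma~\ref{lem:subset} independently to $S$ and $S'$. It gives ratios $R,R'\le1$ and graphs $G_{++},G_{+-},G_{-+},G_{--}$ with the four conditional laws. Changing one sign is a switch. For example, if $*$ is replaced by $l\in U$, then $G_{-+}$ arises from $G_{++}$ by replacing $ak,bl$ with $bk,al$, and $G_{--}$ arises from $G_{+-}$ by replacing $aj,bl$ with $bj,al$.

So each of $G_{++},G_{--}$ is one switch away from each of $G_{+-},G_{-+}$. Put $y=\max\{\Psi(G_{-+}),\Psi(G_{+-})\}$. Since $(1-R)(1-R')\ge0$,
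\[
 R\,\Psi(G_{-+})+R'\,\Psi(G_{+-})\le(1+RR')\,y\le\Psi^*(G_{++})+RR'\,\Psi^*(G_{--}).
\]
If $R$ or $R'$ is zero, the same holds with the undefined graphs omitted. Taking expectations and multiplying by the conditional probability of $(+,+)$ proves (ii) on the class.
\end{proof}

\subsection{Summing over quadruples}

\begin{lemma}\label{lem:wedge}
If $p<m<q$ and $\Psi\ge0$, then $\E[X_{pm}X_{mq}\Psi]\le\E[X_{pm}X_{pq}\Psi^*]$.
\end{lemma}

\begin{proof}
Graphs in which $q$ is adjacent to both $p$ and $m$ contribute at least as much to the right side as to the left. It remains to treat graphs in which $q$ belongs to the set $U$ of vertices outside $\{p,m\}$ adjacent to exactly one of $p,m$. Condition on $U$ and on all pairs outside $\{p,m\}\times U$, including $pm$. The neighbors of $p$ in $U$ then form a uniform subset of size $(|U|+d_p-d_m)/2\ge|U|/2$. Apply Lemma~\ref{lem:subset} with $*=q$. The two coupled graphs differ by a switch.
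\end{proof}

Let $\kappa(a,b)$ and $\kappa'(a,b)$ be non-negative weights, defined for $a<b$, such that
\begin{equation}\label{eq:weights}
 \kappa(p,q)\ge\kappa(m,q)\quad\text{and}\quad\kappa'(p,q)\ge\kappa'(m,q)\qquad\text{for }p<m<q.
\end{equation}
Define
\[
 \Con=\sum_{a<b,\,j<k}\kappa(a,b)\kappa'(j,k)X_{aj}X_{bk},\qquad
 \Dis=\sum_{a<b,\,j<k}\kappa(a,b)\kappa'(j,k)X_{ak}X_{bj}.
\]
Let $\Dis_0=\sum_{a<b}\kappa(a,b)\kappa'(a,b)X_{ab}$ be the part of $\Dis$ with $(a,b)=(j,k)$.

\begin{proposition}\label{prop:master}
For every $\Psi\ge0$, we have $\E[\Con\cdot\Psi]\le\E[(\Dis-\Dis_0)\,\Psi^*]$.
\end{proposition}

\begin{proof}
We match the terms of $\Con$ injectively with terms of $\Dis-\Dis_0$. A quadruple of distinct vertices is matched with itself, by Proposition~\ref{prop:four}(ii). Terms of $\Con$ with $a=j$ or $b=k$ vanish.

The remaining quadruples $(a,b,j,k)$ have the form $(p,m,m,q)$ or $(m,q,p,m)$ with $p<m<q$. Both carry the product $X_{pm}X_{mq}$. Match them with $(p,m,p,q)$ and $(p,q,p,m)$, respectively. In $\Dis$, both of these carry the product $X_{pm}X_{pq}$, and by \eqref{eq:weights} their weights are no smaller. Lemma~\ref{lem:wedge} completes the proof.
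\end{proof}

\section{Correlation coefficients}\label{sec:pearson}

For monotone $f,g$ we use the weights $\kappa(a,b)=f_a-f_b$ and $\kappa'(j,k)=g_j-g_k$. They satisfy \eqref{eq:weights}, and by \eqref{eq:pairs},
\begin{equation}\label{eq:condis}
 \Con-\Dis=M^2\cov_G(f,g).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:mean}}

With these weights,
\[
 \Dis_0=\sum_id_if_ig_i-\sum_{i,j}X_{ij}f_ig_j=M\big(\operatorname{Cov}(f_I,g_I)-\cov_G(f,g)\big).
\]
Proposition~\ref{prop:master} with $\Psi=1$ gives $M^2\E[\cov_G(f,g)]\le-\E[\Dis_0]$. This rearranges to
\[
 (M-1)\,\E[\cov_G(f,g)]\le-\operatorname{Cov}(f_I,g_I).
\]
In $\CM$ the partner of a half-edge is uniform among the other $M-1$ half-edges, so there the same relation holds with equality. Also $\operatorname{Cov}(f_I,g_I)\ge0$, since $f$ and $g$ are ordered alike. The claims for $r$ and $\rho$ are the cases $f=g=\mathbf d$ and $f=g=\varphi$.

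For Kendall's coefficient, take $\kappa(a,b)=\kappa'(a,b)=\one\{d_a>d_b\}$. These weights satisfy \eqref{eq:weights}, and $\tau(G)=2(\Con-\Dis)/M^2$. So $\E[\tau(G)]\le0$. \qed

\subsection{Proof of Theorem~\ref{thm:tail}}

Let $f,g$ be monotone with values in $[0,1]$, and put $Y=M\cov_G(f,g)$. The switch from $pq,st$ to $pt,sq$ changes $Y$ by
\[
 (f_p-f_s)(g_t-g_q)+(g_p-g_s)(f_t-f_q)\in[-2,2].
\]
Let $\psi\ge0$ be non-decreasing, and take $\Psi=\psi(Y)$. Then $\Psi^*\le\psi(Y+2)$. Proposition~\ref{prop:master} and \eqref{eq:condis} give
\begin{equation}\label{eq:stein}
 M\,\E[Y\psi(Y)]\le\E\big[\Dis\cdot\big(\psi(Y+2)-\psi(Y)\big)\big].
\end{equation}

\paragraph*{Part (i).}
If $f=\one_A$ and $g=\one_B$ for top sets $A,B$, then $\Dis=e(A,B^c)\,e(A^c,B)$. This is at most $M^2/4$, because the two factors count disjoint sets of directed edges. General $f,g$ are averages of such indicators, so $\Dis\le M^2/4$ always.

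Take $\psi(y)=\me^{\theta y}$ in \eqref{eq:stein}. The logarithmic derivative of $\E[\me^{\theta Y}]$ is then at most $\frac M4(\me^{2\theta}-1)$. Hence, for $0\le\theta\le\frac12$,
\[
 \log\E[\me^{\theta Y}]\le\tfrac M8(\me^{2\theta}-1-2\theta)\le\tfrac38M\theta^2 .
\]
Since $\cov_G(f,g)\le\frac14$, we may assume $x\le\frac14$. Markov's inequality with $\theta=4x/3$ proves (i).

\paragraph*{Part (ii).}
First let $f=\one_A$ and $g=\one_B$ for top sets with $d(A)=\alpha M$ and $d(B)=\beta M$. Put $v=M\alpha(1-\alpha)\beta(1-\beta)$. We claim that
\begin{equation}\label{eq:Yplus}
 \E[Y_+]\le4\sqrt v .
\end{equation}
The four non-negative counts $e(A,B)$, $e(A^c,B^c)$, $e(A,B^c)$ and $e(A^c,B)$ equal
\[
 M\alpha\beta+Y,\quad M(1-\alpha)(1-\beta)+Y,\quad M\alpha(1-\beta)-Y,\quad M(1-\alpha)\beta-Y .
\]
The first two bound $Y_-$, and the last two bound $Y_+$. Theorem~\ref{thm:mean} gives $\E[Y_+]\le\E[Y_-]$. Therefore
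\[
 \E[Y_+]\le M\min\{\alpha,1-\alpha\}\min\{\beta,1-\beta\}\le4v,
\]
which proves \eqref{eq:Yplus} for $v\le1$.

The last two counts also show that $\Dis\le Mv$ when $Y\ge0$. Take $\psi(y)=(y-2)_+$ in \eqref{eq:stein}. The increment $\psi(Y+2)-\psi(Y)$ is at most $2$, and it vanishes for $Y\le0$. Thus $\E[(Y-2)_+^2]\le2v$, and so $\E[Y_+]\le2+\sqrt{2v}$. This proves \eqref{eq:Yplus} for $v\ge1$.

Now $\cov_G(\mathbf d,\mathbf d)=\sum_{k,l}\cov_G(\one_{A_k},\one_{A_l})$, where both sums may be restricted to the indices with $0<\alpha_k<1$. For those indices put $w_k=\sqrt{\alpha_k(1-\alpha_k)}$. By \eqref{eq:Yplus},
\begin{equation}\label{eq:layers}
 \E[\cov_G(\mathbf d,\mathbf d)_+]\le\frac4{\sqrt M}\Big(\sum_kw_k\Big)^2 .
\end{equation}
Let $t_k=\log(\alpha_k/(1-\alpha_k))$. These numbers lie in $[-\Lambda,\Lambda]$ with $\Lambda=\log M$, and
\[
 \operatorname{Var}(D)=\sum_{k,l}\alpha_{\max(k,l)}\big(1-\alpha_{\min(k,l)}\big)=\sum_{k,l}w_kw_l\,\me^{-|t_k-t_l|/2}.
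\]
Let $\nu$ be one quarter of Lebesgue measure on $[-\Lambda,\Lambda]$, plus an atom of mass $\frac12$ at each endpoint. It has total mass $1+\Lambda/2$, and $\int\me^{-|t-s|/2}\,\nu(\mathrm ds)=1$ for all $|t|\le\Lambda$. The kernel $\me^{-|t-s|/2}$ is positive definite. So the Cauchy--Schwarz inequality, applied to $\nu$ and $\sum_kw_k\delta_{t_k}$, gives
\[
 \Big(\sum_kw_k\Big)^2\le(1+\Lambda/2)\operatorname{Var}(D).
\]
Together with \eqref{eq:layers}, this proves (ii). \qed

\subsection{Proof of Corollary~\ref{cor:sf}}

Since $\mu<\infty$, we have $d_1=o_\pr(n)$, and the $d_1$ largest degrees have sum $o_\pr(n)$. The Erd\H os--Gallai inequalities $\sum_{i\le k}d_i\le k(k-1)+\sum_{i>k}\min(d_i,k)$ are trivial for $k>d_1$. For $k\le d_1$ they hold w.h.p., because the right side is at least $n-k$. So the degrees are graphical w.h.p.

Put $T=\sum_{i,j}X_{ij}d_id_j=\sum_{k,l\ge0}e(A_k,A_l)$, and fix $0<\theta<\gamma-1$. Combining \eqref{eq:quadrant} with $e(A,B)\le|A||B|$ gives
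\[
 \E[T\mid\mathbf d]\le M^{-\theta}\Big(\sum_{k\ge0}|A_k|^{1-\theta}d(A_k)^\theta\Big)^2 .
\]
By H\"older's inequality and regular variation, the $k$th summand has expectation $O(n(k+1)^{\theta-\gamma+\eta})$ for every $\eta>0$. This is summable when $\eta$ is small, so $T=O_\pr(n^{2-\theta})$. Since $a_n=n^{1/\gamma+o(1)}$ and $4/\gamma-1-(3-\gamma)=(2-\gamma)^2/\gamma>0$, choosing $\theta$ close to $\gamma-1$ gives $T=o_\pr(a_n^4/n)$.

Finally, $M/n\to\mu$ in probability, and $(a_n^{-2}\sum_id_i^2,\;a_n^{-3}\sum_id_i^3)$ converges in distribution to $(\mathcal S_{\gamma/2},\mathcal S_{\gamma/3})$; see \cite{LWZ} and \cite[Section 3.1]{HHLS}. The result follows from $a_n=o(n)$ and
\[
 r(G_n)=\frac{T-(\sum_id_i^2)^2/M}{\sum_id_i^3-(\sum_id_i^2)^2/M}. \tag*{\qed}
\]

\section{Rich clubs}\label{sec:rich}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
Put $s=d(A)$ and $N=N_G(A)$. A graph or multigraph with $t$ edges inside $A$ has $s-2t$ edges leaving $A$ and $t'=t+M/2-s$ edges inside $A^c$. So $t$ lies between $t_-=(s-M/2)_+$ and $t_+=\lfloor s/2\rfloor$. We may assume $t_-<t_+$. Define
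\[
 F(t)=4tt',\qquad B(t)=(s-2t)(s-2t-1).
\]
Then $F(t_-)=B(t_+)=0$, and
\begin{equation}\label{eq:linear}
 F(t)-B(t)=2(M-1)(t-m).
\end{equation}

\emph{The uniform graph.} Sum Proposition~\ref{prop:four}(ii) over all distinct $a,j\in A$ and $b,k\notin A$. The sum of $X_{aj}X_{bk}$ is $F(N)$. The sum of $X_{ak}X_{bj}$ is at most $B(N)$, the number of ordered pairs of distinct edges leaving $A$. A switch changes $N$ by at most one. So for every non-decreasing $\psi\ge0$,
\begin{equation}\label{eq:richstein}
 \E[F(N)\psi(N)]\le\E[B(N)\psi(N+1)].
\end{equation}

\emph{The configuration model.} Let $Z=N_{\CM}(A)$ have law $\pi$. Counting pairings shows that $\pi(t)$ is proportional to $1/(2^{t+t'}\,t!\,t'!\,(s-2t)!)$ on $[t_-,t_+]$. Hence $\pi(t)F(t)=\pi(t-1)B(t-1)$. Summing \eqref{eq:linear} against $\pi$ shows that $\E[Z]=m$ and
\begin{equation}\label{eq:piF}
 \pi(t)F(t)=2(M-1)\operatorname{Cov}(Z,\one\{Z\ge t\}).
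\end{equation}
For $t_-<t\le t_+$, define
\[
 \psi(t)=\frac{\operatorname{Cov}(\phi(Z),\one\{Z\ge t\})}{\pi(t)F(t)},
\]
and extend $\psi$ as a constant on either side. Then
\begin{equation}\label{eq:steineq}
 F(t)\psi(t)-B(t)\psi(t+1)=\phi(t)-\E[\phi(Z)]\qquad(t_-\le t\le t_+).
\end{equation}

We check that $\psi$ is non-negative and non-decreasing. For $t_-<u,t\le t_+$, let
\[
 K(u,t)=\operatorname{Cov}(\one\{Z\ge u\},\one\{Z\ge t\})=\pr(Z<\min(u,t))\,\pr(Z\ge\max(u,t)).
\]
By \eqref{eq:piF}, $2(M-1)\psi(t)$ is the average of the increments $\phi(u)-\phi(u-1)$ with weights proportional to $K(u,t)$. These increments are non-negative and non-decreasing in $u$. The ratio $K(u,t+1)/K(u,t)$ takes one value, at most $1$, for $u\le t$, and one value, at least $1$, for $u>t$. So the normalized weights increase stochastically with $t$, and $\psi$ is as claimed.

Evaluating \eqref{eq:steineq} at $N$ and using \eqref{eq:richstein} gives $\E[\phi(N)]\le\E[\phi(Z)]$.

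For the last assertion, the $k$th factorial moment of $Z$, for $k\le t_+$, is
\[
 \prod_{i=0}^{k-1}\frac{(s-2i)(s-2i-1)}{2(M-1-2i)}\le m^k .
\]
Hence $\E[z^N]\le\E[z^Z]\le\me^{m(z-1)}$ for $z\ge1$. Markov's inequality with $z=x/m$ gives the bound.
\end{proof}

\section{The structural cut-off}\label{sec:cutoff}

We drop the index $n$. Put
\[
 \delta_{kl}=-\E[\cov_G(\one_{A_k},\one_{A_l})],\qquad\delta=\max_{k,l}\delta_{kl}.
\]
Theorem~\ref{thm:mean} shows that $\delta_{kl}\ge0$. We use two estimates from the appendix. They hold for every degree sequence, every vertex $v$ and all vertex sets $A,B$:
\begin{equation}\label{eq:conc}
 \operatorname{Var}(\deg_A(v))\le2d_v,\qquad\E\big|e(A,B)-\E[e(A,B)]\big|\le CM^{4/5}.
\end{equation}
We also use the bound
\begin{equation}\label{eq:58}
 \pr(D>2\sqrt M)\le5/8 .
\end{equation}
To see this, note that the set $A$ of vertices of degree above $2\sqrt M$ has fewer than $\sqrt M/2$ elements. Therefore $2d(A)-M\le e(A,A)\le M/4$.

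\subsection{Reduction to expectations}

\begin{lemma}\label{lem:rho}
We have $\frac49\delta^3\le-\E[\rho(G)]\le12\delta$ and $\E|\rho(G)-\E[\rho(G)]|\le CM^{-1/5}$.
\end{lemma}

\begin{proof}
Up to an additive constant, $\varphi=\sum_{k\ge1}\omega_k\one_{A_k}$, where $\omega_k=(\alpha_{k-1}-\alpha_{k+1})/2$ and $\sum_k\omega_k\le1$. The concentration bound therefore follows from \eqref{eq:conc}. Also
\[
 -\E[\rho(G)]=12\sum_{k,l}\omega_k\omega_l\delta_{kl}\le12\delta .
\]

For the lower bound, let $\delta_{kl}=\delta>0$. Changing $k$ to $k'$ changes $\delta_{kl}$ by at most $|\alpha_k-\alpha_{k'}|$, and likewise for $l$. In particular $\delta\le\alpha_k\le1-\delta$. The indices $k'$ with $|\alpha_{k'}-\alpha_k|\le\delta/3$ form an interval $[k_1,k_2]$. Their weights $\omega_{k'}$ sum to at least $(\alpha_{k_1-1}-\alpha_{k_2+1})/2\ge\delta/3$. The same holds around $l$. On the product of the two intervals, $\delta_{k'l'}\ge\delta/3$. This gives $-\E[\rho(G)]\ge12(\delta/3)^3$.
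\end{proof}

By \eqref{eq:conc} and Lemma~\ref{lem:rho}, each of (b) and (c) is equivalent to $\delta\to0$. If $\delta\not\to0$, the same lemma gives the last assertion of Theorem~\ref{thm:cutoff}. It remains to prove that (a) is equivalent to $\delta\to0$.

\subsection{Condition (a) implies $\delta\to0$}

Fix $0<\varepsilon\le\frac14$, and let $Z=\{i:|d_i/\sqrt M-x_n|\le\varepsilon\}$. For large $n$ we have $d(Z)\ge(1-\varepsilon)M$. By \eqref{eq:58}, all degrees in $Z$ are then at most $3\sqrt M$, so $\sum_{v\in Z}d_v^2\le3M^{3/2}$.

Let $A,B$ be top sets. By \eqref{eq:pairs}, $-M^2\E[\cov_G(\one_A,\one_B)]$ is the sum of $-\E[Q(a,b;j,k)]$ over $a\in A$, $b\notin A$, $j\in B$, $k\notin B$. Since $-Q\le X_{ak}X_{bj}$, the quadruples with a vertex outside $Z$ contribute at most $4\varepsilon M^2$. Those inside $Z$ with a repeated vertex contribute at most $2\sum_{v\in Z}d_v^2$.

For distinct vertices in $Z$, Proposition~\ref{prop:four}(i) and \eqref{eq:u} give
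\[
 -\E[Q(a,b;j,k)]\le2\varepsilon\sqrt M\;\E\big[\one_{\mathcal P(a,b;j,k)}/u_{ab}\big].
\]
On $\mathcal P(a,b;j,k)$, one of $j,k$ is adjacent to both $a$ and $b$, and the other to exactly one of them. So for fixed $a,b$, the sum of $\one_{\mathcal P}/u_{ab}$ over $j,k$ is at most the number of common neighbors of $a$ and $b$ in $Z$. Summed over $a,b$, this is at most $\sum_{v\in Z}d_v^2$.

Altogether $\delta\le10\varepsilon+6M^{-1/2}$. As $\varepsilon$ is arbitrary, $\delta\to0$.

\subsection{If $\delta\to0$, then (a) holds}

Suppose that $\delta\to0$ and that (a) fails. Along a subsequence, $D/\sqrt M$ converges in distribution on $[0,\infty]$ to a law that is not a point mass at a finite point. By \eqref{eq:58}, it is not the point mass at $\infty$ either. So there are $0<s<t<\infty$ such that, along a further subsequence, the sets
\[
 H=\{i:d_i>t\sqrt M\},\qquad L=\{i:d_i\le s\sqrt M\}
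\]
satisfy $d(H)/M\to h>0$ and $d(L)/M\to\ell>0$. Both $H$ and $L^c$ are of the form $A_k$. Hence $\delta\to0$ and \eqref{eq:conc} give, in probability,
\begin{equation}\label{eq:neutral}
 e(H,H)/M\to h^2,\qquad e(H,L)/M\to h\ell,\qquad e(L,L)/M\to\ell^2 .
\end{equation}
We derive a contradiction in three steps.

\emph{Step 1: most large vertices send a fraction $\ell$ of their edges to $L$.}
Put $\theta_v=\E[\deg_L(v)]/d_v$. For distinct $a,b$ with $d_a\ge d_b$,
\[
 d_ad_b(\theta_a-\theta_b)=-\sum_{j\notin L,\,k\in L}\E[Q(a,b;j,k)]\ge-(d_a+d_b).
\]
Indeed, quadruples of distinct vertices have $\E[Q]\le0$. Among the others, $Q$ can be positive only if $j=b$ or $k=a$, and those terms sum to at most $d_b+d_a$. Therefore
\begin{equation}\label{eq:theta}
 \theta_a\ge\theta_b-2/d_b .
\end{equation}

Let $Z=\{i:d_i>\ell s\sqrt M/2\}$, which contains $H$. Since $\delta\to0$, we have $\sum_{v\in A_k}d_v(\theta_v-\ell)=o(M)$ uniformly in $k$. Let $Z^+$ consist of the vertices whose degree is at least that of some $v\in Z$ with $\theta_v>\ell$. Both $Z$ and $Z^+$ are of the form $A_k$. On $Z\setminus Z^+$ we have $\theta_v\le\ell$. On $Z^+$ we have $\theta_v\ge\ell-o(1)$, by \eqref{eq:theta}. It follows that $\sum_{v\in Z}d_v|\theta_v-\ell|=o(M)$. The variance bound in \eqref{eq:conc} now gives
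\begin{equation}\label{eq:rows}
 \E\sum_{v\in Z}\big|\deg_L(v)-\ell d_v\big|\le o(M)+\sum_{v\in Z}\sqrt{2d_v}=o(M).
\end{equation}

\emph{Step 2: there are many blocked switches.}
Choose $\eta>0$ with $(\ell-\eta)t>(\ell+\eta)s$. Call $v$ \emph{bad} if $v\in Z$ and $|\deg_L(v)-\ell d_v|>\eta d_v$, and \emph{good} otherwise. By \eqref{eq:rows}, the bad vertices have total degree $o_\pr(M)$, so there are $o_\pr(\sqrt M)$ of them. A good vertex of $H$ has at least $(\ell-\eta)t\sqrt M$ neighbors in $L$. A good vertex of $L$ has at most $(\ell+\eta)s\sqrt M$ neighbors in $L$.

Now make three choices in turn.
\begin{itemize}
\item Choose a directed edge $(a,j)$ between good vertices of $H$. By \eqref{eq:neutral}, there are $(h^2-o_\pr(1))M$ choices.
\item Choose a good neighbor $b\in L$ of $j$. There are at least $((\ell-\eta)t-o_\pr(1))\sqrt M$ choices.
\item Choose a neighbor $k\in L$ of $a$ that is different from $b$ and not adjacent to $b$. There are at least $((\ell-\eta)t-(\ell+\eta)s)\sqrt M-1$ choices.
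\end{itemize}
The four vertices are distinct, and $\mathcal P(a,b;j,k)$ holds. So for some constant $c>0$, the expected number of quadruples in $H\times L\times H\times L$ for which $\mathcal P(a,b;j,k)$ holds is eventually at least $cM^2$.

\emph{Step 3: conclusion.}
For $a\in H$ and $b\in L$, \eqref{eq:u} gives $(d_a-d_b)/u_{ab}\ge(t-s)/(t+s)$ whenever $u_{ab}>0$, and the same holds for $j\in H$ and $k\in L$. Quadruples with $a=j$ or $b=k$ have $Q\le0$. Summing Proposition~\ref{prop:four}(i) over the others yields
\[
 \E\big[e(H,L)^2-e(H,H)\,e(L,L)\big]=-\sum_{a,j\in H}\ \sum_{b,k\in L}\E[Q(a,b;j,k)]\ge\Big(\frac{t-s}{t+s}\Big)^2cM^2 .
\]
By \eqref{eq:neutral} and bounded convergence, the left side is $o(M^2)$. This contradiction completes the proof of Theorem~\ref{thm:cutoff}. \qed

\appendix
\section{Appendix: technical results}

We prove the two estimates in \eqref{eq:conc}. The first uses the half-plane method of Heilmann and Lieb \cite{HeilmannLieb}, together with the passage to homogeneous parts used by Alimohammadi, Anari, Shiragur and Vuong \cite{AASV}.

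\begin{lemma}\label{lem:var}
For every vertex $v$ and every set $A$, we have $\operatorname{Var}(\deg_A(v))\le2d_v$.
\end{lemma}

\begin{proof}
We use the following standard fact. Let $\Omega\subseteq\mathbb C^m$ be open and connected, and let a polynomial $P(w,z)$ have no zero in $\{\operatorname{Re}w>0\}\times\Omega$. Then each coefficient of $P$, as a polynomial in $w$, is either identically zero or has no zero in $\Omega$. For the leading coefficient, this follows from Hurwitz's theorem as $w\to+\infty$. The Gauss--Lucas theorem then shows that the $w$-derivatives of $P$, up to its degree, have no zero in $\{\operatorname{Re}w>0\}\times\Omega$. Finally, let $w\downarrow0$ and use Hurwitz's theorem again.

With all indices different from $v$, the polynomial
\[
 \prod_{i<j}(1+y_iy_j)\prod_i(1+z_iy_i)
\]
has no zero when all variables have positive real part. Let $P(z)$ be its coefficient of $\prod_iy_i^{d_i}$. This is the sum of $\prod_{i\sim v}z_i$ over all graphs in which every $i\ne v$ has degree $d_i$, so it is not identically zero. By the fact above, $P(z)\ne0$ whenever all $\operatorname{Re}z_i>0$.

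All monomials of $P$ have degree congruent to $d_v$ modulo $2$. So $P(tz)=t^\epsilon R(t^2,z)$ for a polynomial $R$ and some $\epsilon\in\{0,1\}$. If $\operatorname{Re}w>0$ and all $|\arg z_i|<\pi/4$, then taking $t=\sqrt w$ shows that $R(w,z)\ne0$. By the same fact, the homogeneous part of $P$ of degree $d_v$ has no zero when all $|\arg z_i|<\pi/4$.

Put $z_i=\zeta^{1/2}$ for $i\in A$ and $z_i=\zeta^{-1/2}$ otherwise. We conclude that $\E[\zeta^{\deg_A(v)}]\ne0$ for $\operatorname{Re}\zeta>0$. This polynomial therefore splits into factors of degree at most two with non-negative coefficients. So $\deg_A(v)$ is distributed as a sum of independent variables with values in $\{0,1,2\}$, and its variance is at most twice its mean.
\end{proof}

\begin{lemma}
For all sets $A,B$, we have $\E|e(A,B)-\E[e(A,B)]|\le CM^{4/5}$.
\end{lemma}

\begin{proof}
Let $K=M^{2/5}$ and $W=\{i:d_i\le K\}$. For $R\subseteq W^c$ and any set $S$, Lemma~\ref{lem:var} gives
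\[
 \E\big|e(R,S)-\E[e(R,S)]\big|\le\sum_{v\in R}\sqrt{2d_v}\le\sqrt2\,M^{4/5}.
\]
Put $A'=A\cap W$ and $B'=B\cap W$. Each of
\[
 e(A,B)-e(A',B'),\qquad s=e(A',W),\qquad s'=e(B',W),\qquad M'=e(W,W)
\]
is a constant plus or minus at most two such counts. So each is within $CM^{4/5}$ of its mean in $L^1$. The function $ss'/M'$, taken to be $0$ when $M'=0$, is $1$-Lipschitz in each variable on the convex cone $0\le s,s'\le M'$. So it too is within $CM^{4/5}$ of a constant in $L^1$. It remains to bound $Y=e(A',B')-ss'/M'$.

Condition on all edges that meet $W^c$. The graph on $W$ is then uniform given its degrees, which are at most $K$ and sum to $M'$. We may assume $M'>0$. As in \eqref{eq:pairs}, $M'Y$ is the sum of $Q(a,b;j,k)$ over $a\in A'$, $b\in W\setminus A'$, $j\in B'$, $k\in W\setminus B'$.

Non-zero terms with a repeated vertex, or with three edges, come from paths of length at most three. They contribute at most $CK^2M'$ in absolute value. Let $\Sigma$ be the sum of the other terms. These are paired by switches, and each switch changes $Y$ by at most $2$. So the conditional expectation $\E'$ satisfies $\E'[Y\Sigma]\le2M'^2$. Therefore
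\[
 \E'[Y^2]\le2M'+CK^2\,\E'|Y| .
\]
This gives $\E'|Y|\le\sqrt{2M}+CK^2\le CM^{4/5}$.
\end{proof}

\end{document}
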